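\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumerate}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\newcommand{\wt}[1]{\lVert #1\rVert}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{Doubled patterns are $3$-avoidable: a proof by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A word avoids a pattern $p$ if none of its factors arises from $p$ by
substituting non-empty words for the variables. A pattern is doubled if each of
its variables appears at least twice. Ochem completed the proof that every
doubled pattern is avoided by an infinite ternary word. That proof rests on the
classification of the patterns with three variables and on ten further morphisms
checked by computer. We give a short proof that needs no computer and no list of
patterns, and that assumes only Thue's theorem on square-free words. It consists
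of one counting argument and one explicit word.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{sec:intro}
%%%%%%%%%%%%%%%%%%%%%

A \emph{pattern} is a non-empty word whose letters $A,B,C,\dots$ are called
\emph{variables}. A word $w$ \emph{avoids} the pattern $p$ if there is no
non-erasing morphism $h$ for which $h(p)$ is a factor of $w$. If some infinite
word over $\{0,1,2\}$ avoids $p$, then $p$ is \emph{$3$-avoidable}. We write
$v(p)$ for the number of distinct variables in $p$, and we call $p$
\emph{doubled} if each of them appears at least twice. This paper gives a new
proof of the following result.

\begin{theorem}[\cite{O16}]\label{main}
All doubled patterns are $3$-avoidable.
\end{theorem}

The known proof has three parts. The case $v(p)\le3$ is read off the
computer-assisted classification of Cassaigne~\cite{Cas94} and
Ochem~\cite{O06}. The case $v(p)\ge6$ comes from the power series method of Bell
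and Goh~\cite{BG07}. For $v(p)\in\{4,5\}$, Ochem~\cite{O16} refines that method
and enumerates the patterns that escape it. Ten are left. Each is avoided by
the images of $\frac54^+$-free words over five letters under a morphism of its
own, which is verified by computer. Domenech and Ochem~\cite{DO23} later covered
these ten patterns with a single morphism, again with a computer verification.

We use none of these results. Our only prerequisite is the theorem of
Thue~\cite{Thue} that the pattern $AA$ is $3$-avoidable. Call a doubled pattern
\emph{minimal} if none of its proper factors is a doubled pattern. We prove two
statements.

\begin{theorem}\label{parts}
Let $p$ be a minimal doubled pattern with $v(p)\ge3$.
\begin{enumerate}[(a)]
\item If $v(p)\ge5$ or $|p|>2v(p)$, then $p$ is $3$-avoidable.
\item If $v(p)\le4$ and $|p|=2v(p)$, then $p$ is avoided by the infinite ternary
word $W$ defined in~\eqref{W}.
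\end{enumerate}
\end{theorem}

Theorem~\ref{main} follows. Every doubled pattern has a minimal doubled factor
$p$, and it suffices to avoid $p$. If $v(p)\ge3$, then Theorem~\ref{parts}
applies. Otherwise $p$ contains a square, since every binary word of length $4$
does, and Thue's theorem applies.

Part~(a) is proved in Sections~\ref{sec:method} and~\ref{sec:apply}, and
part~(b) in Section~\ref{sec:word}. The new ingredients are the word $W$ and the
last case of Section~\ref{sec:apply}, which leaves no exception among the
patterns with five variables.

%%%%%%%%%%%%%%%%%%%%%
\section{Recasting the power series method}\label{sec:method}
%%%%%%%%%%%%%%%%%%%%%

This section presents the method of~\cite{BG07}, with the use of a prefix
introduced in~\cite{O16}, as a double counting argument.

Suppose that the doubled pattern $p$ is not $3$-avoidable. By compactness, the
set $L$ of finite ternary words avoiding $p$, including the empty word, is
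finite. Let $M$ be the set of ternary words that are not in $L$ but whose proper
prefixes are all in $L$. Fix $x=\frac4{11}$, and give a set $S$ of words the
weight $\wt S=\sum_{w\in S}x^{|w|}$. Appending a letter to a word of $L$ produces
each non-empty word of $L\cup M$ exactly once. Hence $\wt L+\wt M=1+3x\wt L$, and so
\begin{equation}\label{lower}
\wt M>\tfrac1{11}\wt L.
\end{equation}

For an upper bound, choose a possibly empty prefix $q$ of $p$ in which no
variable is repeated. Consider pairs $(u,h)$, where $u$ is a ternary word and $h$
maps the variables of $p$ to non-empty ternary words. Such a pair is
\emph{admissible} if $uh(q)\in L$, and its weight is $x^{|uh(p)|}$. Let $T$ be the
total weight of the admissible pairs. Every word of $M$ has the form $uh(p)$, and
then $(u,h)$ is admissible because $q\ne p$. Thus $\wt M\le T$.

An admissible pair is determined by the word $uh(q)\in L$, the lengths $|h(X)|$
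for the variables $X$ in $q$, and the words $h(X)$ for the other variables.
If $X$ appears $n_X$ times in $p$, we therefore get
\begin{equation}\label{upper}
\wt M\le T\le F\,\wt L,\qquad
F=\prod_{X\text{ in }q}\Bigl(\sum_{\ell\ge1}x^{(n_X-1)\ell}\Bigr)
\prod_{X\text{ not in }q}\Bigl(\sum_{\ell\ge1}3^\ell x^{n_X\ell}\Bigr).
\end{equation}
In particular, $F<\frac1{11}$ contradicts~\eqref{lower}.

%%%%%%%%%%%%%%%%%%%%%
\section{Applying the bound}\label{sec:apply}
%%%%%%%%%%%%%%%%%%%%%

We now prove Theorem~\ref{parts}(a). Suppose that $p$ is a counterexample.
A variable with $n_X=2$ contributes to $F$ the factor
\[
\alpha=\frac{x}{1-x}=\frac47
\qquad\text{or}\qquad
\beta=\frac{3x^2}{1-3x^2}=\frac{48}{73}<\frac23,
\]
according to whether it is in $q$ or not. A variable outside $q$ with $n_X\ge3$
contributes at most $\frac{3x^3}{1-3x^3}=\frac{192}{1139}<\frac15$. Three cases
are immediate, by the same kind of estimate as in~\cite{BG07,O16}.
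\begin{itemize}
\item If $|p|>2v(p)$, take $q$ empty. Since $v(p)\ge3$, we have
$F<\frac15\left(\frac23\right)^2=\frac4{45}<\frac1{11}$.
\item If $v(p)\ge6$, take $q$ empty. Then
$F<\left(\frac23\right)^6=\frac{64}{729}<\frac1{11}$.
\item If $v(p)=5$, $|p|=10$, and $p$ has a prefix $q$ made of three distinct
variables, then $F=\alpha^3\beta^2<\frac{256}{3087}<\frac1{11}$.
\end{itemize}
The mirror image of $p$ is a counterexample too. So $v(p)=5$, $|p|=10$, and $p$
neither begins nor ends with three distinct variables. By minimality, $p$ has no
factor $XX$. Hence
\[
p=ABA\cdots EDE.
\]
Here $D\ne B$, since otherwise the four middle letters would form a doubled
factor. So $A,B,D,E$ are distinct, and we call the fifth variable $C$.

With $q=AB$ we get $F=\alpha^2\beta^3=0.0928\dots$, which is slightly more than
$\frac1{11}$. We close the gap by noting that the suffix $EDE$ of one occurrence
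can serve as the prefix $ABA$ of another. Correcting a count by such overlaps is
a classical idea; see Guibas and Odlyzko~\cite{GO81}.

Let $M_1$ be the set of words of $M$ of the form $usts$, where $s$ is a non-empty
word and $t$ is a letter, and let $M_2=M\setminus M_1$. If $uh(p)\in M_2$, then
$|h(D)|\ge2$. Dropping the term $\ell=1$ from the geometric series for $D$
in~\eqref{upper} multiplies it by $3x^2<\frac25$. Thus
\begin{equation}\label{M2}
\wt{M_2}\le\tfrac25F\,\wt L.
\end{equation}

For each $w\in M_1$, fix a factorization $w=usts$ as above. Put $h(A)=s$ and
$h(B)=t$, and let $h(C),h(D),h(E)$ be arbitrary. All these pairs $(u,h)$ are
admissible, and $w$ is a proper prefix of $uh(p)$. Their total weight is
$x\beta^3x^{|w|}$, where $x\beta^3=0.103\ldots>\frac1{10}$. No word of $M$ is a
proper prefix of another. So different words $w$ give different pairs, and none
of these pairs has $uh(p)\in M$. This improves~\eqref{upper} to
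\begin{equation}\label{M1}
\wt M+\tfrac1{10}\wt{M_1}\le T\le F\,\wt L.
\end{equation}
Adding one tenth of~\eqref{M2} to~\eqref{M1} gives
$\frac{11}{10}\wt M\le\frac{26}{25}F\,\wt L<\frac1{10}\wt L$. This
contradicts~\eqref{lower} and proves Theorem~\ref{parts}(a).

%%%%%%%%%%%%%%%%%%%%%
\section{The remaining doubled patterns}\label{sec:word}
%%%%%%%%%%%%%%%%%%%%%

This section defines $W$ and proves Theorem~\ref{parts}(b). The \emph{odd part}
of a positive integer is its largest odd divisor. For $n\ge1$, let
\[
a_n=\begin{cases}
1&\text{if }n\equiv1\pmod3,\\
3&\text{if }n\equiv2\pmod3,\\
2&\text{if $n=3m$ and the odd part of $m$ is $1$ modulo $4$,}\\
4&\text{if $n=3m$ and the odd part of $m$ is $3$ modulo $4$.}
\end{cases}
\]
Thus $(a_{3m})$ is the regular paperfolding sequence. Let $b_n=1+(n\bmod5)$, and
let $c_n$ be the letter $n\bmod2$. We define
\begin{equation}\label{W}
W=U_1U_2U_3\cdots,\qquad\text{where}\quad U_n=c_n^{\,a_n}\,2^{\,b_n}\,c_n^{\,a_n+1}.
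\end{equation}
The words $U_n$ are called \emph{blocks}, and
\[
W=12211\ 0002220000\ 112222111\ 02222200\ 11121111\ 0022000\cdots
\]

A \emph{run} of a word is a maximal interval of equal letters. Every block
consists of three runs of $W$, each of length at most $5$. We number the runs of
$W$ from $1$, and the \emph{type} of a run is its number modulo $6$. We need two
properties.
\begin{enumerate}[(i)]
\item The value $a_n$ determines $n\bmod3$, and $b_n$ determines $n\bmod5$. In
particular, two successive runs of the same type have different lengths.
\item If a word with at least two runs appears at two positions of $W$, then the
two copies start in different runs, and these runs have the same type.
\end{enumerate}
Property~(i) is clear. For~(ii), the letters of the successive runs spell
$(121020)^\omega$, and the six factors $12$, $21$, $10$, $02$, $20$, $01$ are
distinct. So the first change of letter in a copy determines the type of the run
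in which it starts. Two copies starting in the same run would have this change
at the same place, and so would coincide.

\paragraph{Repeated factors are far apart.}
Suppose that two distinct copies of a word with $r\ge3$ runs start in runs of $W$
whose numbers differ by $d$. We claim that
\begin{equation}\label{far}
d>4\max(r,4).
\end{equation}
By~(ii), $d=3e$ with $e$ even and positive. The $r-2$ inner runs of each copy are
complete runs of $W$, and an inner run of the first copy lying in $U_n$ has the
same length as the corresponding run of $U_{n+e}$. By~(i), an inner run of $2$s
forces $5\mid e$, and any other inner run forces $3\mid e$. Thus $e\ge6$ and
$d\ge18$, which proves~\eqref{far} for $r\le4$.

If $r\ge5$, then there are inner runs of both kinds. So $e\ge15k$, where $k\ge2$
is the largest power of $2$ dividing $e$. Let $m$ be any positive odd multiple of
$k/2$. Since $e/3$ is an odd multiple of $k$, the odd parts of $m$ and $m+e/3$
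differ modulo $4$. Hence $a_{3m}\ne a_{3m+e}$, and the first run of $U_{3m}$ is
not an inner run of the first copy. Any $9k$ consecutive runs of $W$ include such
a run, so $r-2<9k$. Therefore $4r\le36k+4<45k\le d$, which proves~\eqref{far}.
(This property of paperfolding is standard. A similar combination of a power of
$2$ with an odd modulus appears in~\cite[Lemma~3]{O26}.)

\paragraph{Every variable has at most two runs.}
Let $p$ be as in Theorem~\ref{parts}(b), so that each variable appears exactly
twice. Suppose for contradiction that $f=h(p)$ is a factor of $W$, and fix its
position in $W$.

Let $r_X$ be the number of runs of $h(X)$, and call $X$ \emph{long} if $r_X\ge3$.
Suppose that there are $s\ge1$ long variables. For long $X$ and $Y$, put
$\rho_X=\max(r_X,4)$, and let $m_{XY}$ count the appearances of $Y$ strictly
between those of $X$. The arrangements $XXYY$, $XYXY$ and $XYYX$ show that
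$m_{XY}+m_{YX}\le2$, and clearly $m_{XX}=0$. (This matrix comes from~\cite{O16},
and a related property of such patterns is used in~\cite{DGPPS}.)

For a long $X$, the distance $d$ between the two copies of $h(X)$ is at most
$r_X$ plus the numbers of runs of the images that lie between them. There are at
most $4-s$ variables that are not long, and each contributes at most
$4\le\rho_X$. So~\eqref{far} gives
\[
4\rho_X<\rho_X+\sum_{Y}m_{XY}\rho_Y+(4-s)\rho_X,
\quad\text{that is,}\quad
s\rho_X<\rho_X+\sum_{Y}m_{XY}\rho_Y,
\]
where sums range over the long variables. Multiplying by $\rho_X$ and summing over
$X$, we obtain $s\sum_X\rho_X^2<\left(\sum_X\rho_X\right)^2$. This contradicts
the Cauchy--Schwarz inequality, so no variable is long.

\paragraph{Four variables are too few.}
Call $X$ \emph{plain} if $r_X=1$ and \emph{mixed} if $r_X=2$, and say that $X$
\emph{contains} the letters of $h(X)$. The runs of $f$ inherit their types from
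$W$, and all of them are complete runs of $W$ except possibly the first and the
last. Property~(ii) implies the following.
\begin{itemize}
\item[$(*)$] If a mixed variable contains the letter $z$, then its two copies
meet exactly two $z$-runs of $f$. These runs have the same type, and the variable
supplies the same number of letters to both.
\end{itemize}
Note also that every letter appears an even number of times in $f$. We
distinguish three cases.

\medskip\noindent
\emph{Case 1: $f$ meets at most two blocks.} Then $f$ lies in some $U_nU_{n+1}$,
whose runs spell $y2yz2z$ with $\{y,z\}=\{0,1\}$. These runs have distinct types,
so all variables are plain by~$(*)$. Since $|f|\ge6$, the word $f$ has more than
one run. If some letter occupied just one run of $f$, then this run would be the
image of a proper doubled factor of $p$, contrary to minimality. So each letter
of $f$ occupies two runs, which forces $f$ to meet all six runs.

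The two $y$-runs of $f$ have different lengths, namely at most $a_n$ and exactly
$a_n+1$. So at least two variables contain $y$. Likewise, at least two contain
$2$, because $b_n\ne b_{n+1}$. A fifth variable contains $z$, which contradicts
$v(p)\le4$.

\medskip\noindent
\emph{Case 2: $f$ meets exactly three blocks.} If $U_n$ is the middle one, then
the letter $c_n$ appears $2a_n+1$ times in $f$. This number is odd, a
contradiction.

\medskip\noindent
\emph{Case 3: $f$ meets at least four blocks.} Then $f$ contains two consecutive
complete blocks. For each letter, these blocks provide two runs of different
types and different lengths. Let each plain variable give two points to its
letter, and each mixed variable one point to each of its two letters. At most
$8$ points are given, so some letter $z$ receives at most two.

If a plain variable contained $z$, then no other variable would, and all $z$-runs
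of $f$ would have the same length. This is not so. By~$(*)$, the letter $z$ is
therefore contained in exactly two variables $X$ and $Y$, both mixed, one for
each type of $z$-run. Moreover, $f$ has exactly two runs of each of these two
types, and they have equal lengths in $f$. By~(i), one run in each pair is
incomplete. It follows that $f$ begins and ends with $z$, that $f$ has exactly
four $z$-runs, and that $X$ and $Y$ are the first and last variables of $p$ in
some order.

Suppose that $z=2$. Then $f$ extends from the middle run of some $U_n$ to the
middle run of $U_{n+3}$. The number of letters of $f$ other than $2$ is
\[
(a_n+1)+(2a_{n+1}+1)+(2a_{n+2}+1)+a_{n+3}.
\]
Since $a_n$ and $a_{n+3}$ have the same parity, this number is odd, a
contradiction.

Suppose finally that $z\in\{0,1\}$, and let $y=1-z$. Since $f$ meets more than
three blocks, $f=z^iU_{n-1}U_nU_{n+1}z^j$ for some $n$ and some $i,j\ge1$. So $X$
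and $Y$ contain only $y$ and $z$. There are three $2$-runs in $f$, and a variable
meets at most two of them. Hence two further variables contain $2$. This accounts
for all the variables, so no plain variable contains $y$. The first runs of
$U_{n-1}$ and $U_{n+1}$ are $y$-runs, and they are the only runs of their type in
$f$. By~$(*)$ they have the same length, which contradicts~(i).

\medskip
All three cases are impossible, so $W$ avoids $p$. This proves
Theorem~\ref{parts}(b), and with it Theorem~\ref{main}.

%%%%%%%%%%%%%%%%%%%%%
\section{Conclusion}\label{sec:con}
%%%%%%%%%%%%%%%%%%%%%

Theorem~\ref{main} can now be checked by hand for every number of variables. The
earlier work proves additional facts that we have not recovered, namely
exponential lower bounds on the number of avoiding words and the $2$-avoidability
of the ten patterns of~\cite{O16}. Domenech and Ochem~\cite{DO23} conjecture that
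two letters suffice for all square-free doubled patterns. One may ask whether a
binary word defined by its run lengths can replace the morphisms in the known
cases of that conjecture.

\end{document}
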